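\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\dint}{\mathrm{d}}

\begin{document}

\title[Concentration for Poisson zero cells by thinning]{Concentration for zero cells of stationary Poisson mosaics by thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of O'Reilly's concentration theorems for the norm of a uniform point of the centered zero cell of a Poisson--Voronoi or isotropic Poisson hyperplane mosaic in high dimensions. The point is replaced by the center of the zero cell. For hyperplanes, both tail bounds then follow from one identity, obtained by deleting hyperplanes at random and asking whether the inball changes. One assertion of the original hyperplane theorem, the rate for the lower tail, is false as stated: it is off by $\ln 2$. We disprove it, identify the optimal constant, and prove a bound that is stronger than the corrected assertion. All other assertions are proved as stated.
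\end{abstract}

\maketitle

\section{Introduction}

The Voronoi cells of a Poisson point process and the cells cut out by a Poisson hyperplane process are the two basic examples of stationary random mosaics \cite[Chapter 10]{SW}. Each has a zero cell, which covers the origin, and a typical cell, which describes a cell picked without regard to its size. The volume and shape of these polytopes in high dimensions have been investigated in \cite{AS, HHRT}, among other works.

Motivated by thin-shell estimates in convex geometry and by data compression, O'Reilly \cite{OR} asked how far the bulk of the zero cell lies from its center. Let $Y_n$ be a uniform point of the centered zero cell of a mosaic in $\R^n$ with cell intensity $e^{n\rho_n}$, where $\rho_n \to \rho$. The main results of \cite{OR} say that $|Y_n|/\sqrt{n}$ tends to a constant for the Voronoi mosaic, and that it stays in an interval $(R_\ell, R_u)$ for the isotropic hyperplane mosaic, with rates in both cases. The first result is a brief computation. The second is proved by integrating the Miles--Calka representation of the typical cell. This involves incomplete beta and gamma functions, an integral of simplex volumes, a monotonicity argument, and a version of Laplace's method. We know of no other proof.

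Our proof needs none of these. By stationarity, $|Y_n|$ is distributed as the distance from the origin to the center of the zero cell. In a hyperplane mosaic this is the center of the inball, which is held in place by exactly $n+1$ hyperplanes. Now retain each hyperplane independently with probability $p$. Given the full process, the inball is unchanged with probability $p^{n+1}$. Given the retained process, it is unchanged with a Poisson void probability. Comparing the two gives an identity from which both tails follow by Markov's inequality.

The two-way count is the random sampling technique of Clarkson and Shor \cite{CS}; see also Campi and Garatti \cite{CG} for random convex programs. The gamma law that it produces here is an instance of the gamma-type results of M{\o}ller and Zuyev \cite{MZ, Zuyev} and Baumstark and Last \cite{BL}, and Last and Molchanov \cite{LM} use thinning to derive identities for general Poisson stopping sets. Our contribution is to apply this principle to the inball of the zero cell, and to observe that it also controls the lower tail.

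The hyperplane theorem \cite[Theorem 4.3]{OR} makes four assertions: the upper tail vanishes, it does so at a given rate, the lower tail vanishes below some $R_\ell>0$, and the lower tail obeys a given rate. Theorem \ref{t:hyp} contains the first three exactly as stated, with an explicit $R_\ell$. \emph{The fourth cannot be proved, because it is false for small radii}; see Proposition \ref{p:sharp}. Theorem \ref{t:hyp} contains its optimal correction, together with a stronger bound. The Voronoi result is Theorem \ref{t:vor}. Statements quoted from \cite{OR} refer to the arXiv version.

\section{Preliminaries and notation}

Throughout, $n \geq 2$. We write $V$ for volume, $B(x,s)$ for the closed ball with center $x$ and radius $s$, and $\sigma$ for the uniform probability measure on $\sS^{n-1}$. The volume $\kappa_n$ of the unit ball satisfies, by Stirling's formula,
\begin{equation}\label{e:kappa}
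\kappa_n^{1/n} \sim \sqrt{2\pi e/n} \qquad \text{and} \qquad n\kappa_n/\kappa_{n-1} \sim \sqrt{2\pi n}.
\end{equation}
Rates will be expressed through the function
\[ \psi(\theta) := \ln \theta + 1 - \theta, \qquad \theta > 0, \]
which is increasing on $(0,1]$ and negative for $\theta \neq 1$.

Let $X$ be a stationary random mosaic whose cells $C$ carry centers $c(C)$, chosen measurably and compatibly with translations. The cell intensity $\lambda$ and the typical cell $Z$ are characterized by Campbell's formula \cite[Sections 4.1--4.2]{SW}: for measurable $h \geq 0$,
\begin{equation}\label{e:campbell}
\E \sum_{C \in X} h\big(c(C), C - c(C)\big) = \lambda\, \E \int_{\R^n} h(x, Z)\, \dint x.
\end{equation}
Almost surely the origin belongs to exactly one cell, the zero cell $Z_0$. Let $Y$ be uniform in $Z_0 - c(Z_0)$, conditionally on $X$. The density in the following lemma also appears in \cite[Lemma 2.1]{OR}.

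\begin{lemma}\label{l:center}
The vectors $Y$ and $-c(Z_0)$ both have density $y \mapsto \lambda \PP(y \in Z)$. In particular,
\begin{equation}\label{e:small}
\PP(|c(Z_0)| \leq t) \leq \lambda \kappa_n t^n, \qquad t > 0.
\end{equation}
\end{lemma}

\begin{proof}
Taking $h(x,K) = k(-x,K)1_{\{-x \in K\}}$ in \eqref{e:campbell} gives, for measurable $k \geq 0$,
\[ \E\, k\big(-c(Z_0), Z_0 - c(Z_0)\big) = \lambda\, \E \int_Z k(y,Z)\, \dint y. \]
Let $g \geq 0$ be measurable. The left side is $\E g(-c(Z_0))$ for $k(y,K) = g(y)$, and it is $\E g(Y)$ for $k(y,K) = V(K)^{-1}\int_K g$. In both cases the right side is $\lambda \int g(y) \PP(y \in Z)\, \dint y$.
\end{proof}

\section{Poisson--Voronoi Mosaic}

In this section $X$ is the Voronoi mosaic of a stationary Poisson point process of intensity $\lambda$, and the center of a cell is the point that generates it. The next statement is \cite[Theorem 3.2]{OR}.

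\begin{theorem}\label{t:vor}
Let $Y_n$ be the vector $Y$ for a Poisson--Voronoi mosaic in $\R^n$ with cell intensity $e^{n\rho_n}$, where $\rho_n \to \rho \in \R$. Put $R_V := e^{-\rho}(2\pi e)^{-1/2}$. If $0<R < R_V$, then $\PP(|Y_n| \leq \sqrt{n}R) \to 0$ and
\[ \lim_{n \to \infty} \frac1n \ln \PP(|Y_n| \leq \sqrt{n}R) = \ln (R/R_V). \]
If $R > R_V$, then $\PP(|Y_n| \leq \sqrt{n}R) \to 1$ and
\[ \lim_{n \to \infty} \frac1n \ln \big( -\ln \PP(|Y_n| \geq \sqrt{n}R) \big) = \ln (R/R_V). \]
\end{theorem}

\subsection{Proof of Theorem \ref{t:vor}}
The center of $Z_0$ is the Poisson point nearest to the origin. By Lemma \ref{l:center},
\[ \PP(|Y_n| \geq \sqrt{n}R) = e^{-v_n}, \qquad v_n := e^{n\rho_n}\kappa_n(\sqrt{n}R)^n, \]
and $v_n^{1/n} \to R/R_V$ by \eqref{e:kappa}. If $R > R_V$, then $v_n \to \infty$. If $R < R_V$, then $v_n \to 0$ and $1 - e^{-v_n} \sim v_n$. All the claims follow. \qed

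\section{Poisson Hyperplane Mosaic}

A stationary and isotropic Poisson hyperplane process of intensity $\gamma$ consists of the hyperplanes $\{y : \langle y,u \rangle = \tau\}$, where $(u,\tau)$ runs through a Poisson process $\eta$ on $\sS^{n-1} \times (0,\infty)$ with intensity measure $\mu(\dint u, \dint \tau) := 2\gamma\, \sigma(\dint u)\, \dint \tau$. The zero cell of the induced mosaic is the polytope
\[ Z_0 = \{ y \in \R^n : \langle y,u \rangle \leq \tau \text{ for all } (u,\tau) \in \eta \}. \]
The center of a cell is now the center of its inball, that is, of the largest ball it contains. We use the classical formula for the cell intensity \cite[Section 10.3]{SW}:
\begin{equation}\label{e:lambda}
\lambda = \kappa_n \Big(\frac{a}{2}\Big)^n, \qquad \text{where} \qquad a := 2\gamma \int_{\sS^{n-1}} \langle e_1,u \rangle_+\, \sigma(\dint u) = \frac{2\gamma \kappa_{n-1}}{n\kappa_n}.
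\end{equation}

We begin with tail bounds that hold in each fixed dimension.

\begin{prop}\label{p:tails}
For $t > 0$, put $\theta_u := 2(\lambda/\kappa_n)^{1/n}\, t/n$ and $\theta_\ell := (\lambda\kappa_n)^{1/n}\, t/e$. Then
\begin{align*}
\PP(|Y| \geq t) &\leq \theta_u\, e^{n\psi(\theta_u)} && \text{if } \theta_u > 1, \\
\PP(|Y| \leq t) &\leq 4n\, e^{n\psi(\theta_\ell)} && \text{if } \theta_\ell < 1.
\end{align*}
\end{prop}

Letting the dimension grow gives the main theorem.

\begin{theorem}\label{t:hyp}
Let $Y_n$ be the vector $Y$ for a stationary and isotropic Poisson hyperplane mosaic in $\R^n$ with cell intensity $e^{n\rho_n}$, where $\rho_n \to \rho \in \R$. Put
\[ R_u := e^{-\rho}\sqrt{\pi e/2} \qquad \text{and} \qquad R_\ell := R_u/\pi. \]
\begin{enumerate}
\item[(i)] If $R > R_u$, then $\PP(|Y_n| \geq \sqrt{n}R) \to 0$ and
\[ \limsup_{n \to \infty} \frac1n \ln \PP(|Y_n| \geq \sqrt{n}R) \leq \psi(R/R_u). \]
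\item[(ii)] If $0 < R < R_\ell$, then $\PP(|Y_n| \leq \sqrt{n}R) \to 0$ and
\[ \limsup_{n \to \infty} \frac1n \ln \PP(|Y_n| \leq \sqrt{n}R) \leq \psi(R/R_\ell). \]
\item[(iii)] If $0 < R < R_u$, then
\[ \limsup_{n \to \infty} \frac1n \ln \PP(|Y_n| \leq \sqrt{n}R) \leq \psi(R/R_u) + \ln \pi. \]
\end{enumerate}
\end{theorem}

For comparison with \cite[Theorem 4.3]{OR}, note that
\[ \psi(R/R_u) = \rho + \frac12 \ln \frac{2e}{\pi} + \ln R - e^{\rho} R \sqrt{\frac{2}{\pi e}}, \]
which is the upper-tail rate given there. The lower-tail rate given there is
\begin{equation}\label{e:printed}
\rho + \frac12 \ln \frac{\pi e}{2} + \ln R - e^{\rho} R \sqrt{\frac{2}{\pi e}} = \psi(R/R_u) + \ln \frac{\pi}{2}.
\end{equation}
The next result shows that this rate has to be changed, and that (iii) makes the smallest possible change to its constant. It is proved in the appendix and plays no part in the proof of Theorem \ref{t:hyp}.

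\begin{prop}\label{p:sharp}
Assertion {\rm (iii)} becomes false if $\ln \pi$ is replaced by any smaller constant. With the constant $\ln(\pi/2)$ of \eqref{e:printed}, it fails for every $R \in (0, R_u/20]$.
\end{prop}

\begin{rem}
The formula for the typical cell quoted from \cite{SW} in \cite[Theorem 4.2]{OR} has the prefactor $\gamma^{n+1}$, which should be $(2\gamma)^{n+1}$. The missing factor $2^{n+1}$ was pointed out by Schneider \cite[Sections 3--4]{Schneider}. It cancels in the upper-tail argument of \cite{OR} but not in the lower-tail argument, and restoring it turns \eqref{e:printed} into the bound in {\rm (iii)}.
\end{rem}

\begin{rem}
The theorem in \cite{OR} asserts only that some $R_\ell$ exists. A remark after it takes $R_\ell$ to be the zero of \eqref{e:printed} in $(0,R_u)$, about $0.324R_u$, and so relies on the incorrect rate. We do not recover that number, nor do we decide whether \eqref{e:printed} is a valid bound at individual radii between it and $R_u/20$. The corrected rate {\rm (iii)} would give about $0.134R_u$, while {\rm (ii)} gives about $0.318R_u$. Since our $R_\ell$ equals $eR_V$, the conclusion of that remark stands: $|Y_n|$ is asymptotically larger for hyperplane mosaics than for Voronoi mosaics.
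\end{rem}

The proofs rest on two lemmas. The first is a standard fact about inballs; compare \cite[Section 3]{Schneider}. Observe that $B(x,s) \subset Z_0$ if and only if $\langle x,u \rangle + s \leq \tau$ for all $(u,\tau) \in \eta$, and that equality means that the hyperplane touches the ball.

\begin{lemma}\label{l:inball}
Almost surely, $Z_0$ has a unique inball $B(z,r)$, and exactly $n+1$ hyperplanes of $\eta$ touch it. It is also the unique largest ball in the intersection of the corresponding $n+1$ halfspaces.
\end{lemma}

\begin{proof}
Almost surely, any $n$ of the normals $u$ are linearly independent, and so are any $n+2$ of the vectors $(u,1,\tau) \in \R^{n+2}$, because the exceptional tuples are null sets for the powers of $\mu$.

Let $B(z,r)$ be a largest ball in $Z_0$. For a touching hyperplane, $(u,1,\tau)$ is orthogonal to $(z,r,-1)$, so at most $n+1$ hyperplanes touch. The origin lies in the convex hull of their normals, since otherwise the ball could be moved away from all of them and then enlarged. As any $n$ normals are independent, there are exactly $n+1$ touching hyperplanes $(u_i,\tau_i)$, and $\sum_i \alpha_i u_i = 0$ with all $\alpha_i > 0$ and $\sum_i \alpha_i = 1$.

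Suppose that $\langle x,u_i \rangle + s \leq \tau_i = \langle z,u_i \rangle + r$ for every $i$. Averaging with the weights $\alpha_i$ gives $s \leq r$. If $s = r$, all these inequalities are equalities, so $x = z$.
\end{proof}

By stationarity, almost surely every cell has a unique inball, so the centers are well defined and $c(Z_0) = z$. The measure of the set of hyperplanes that would prevent $B(x,s)$ from lying in the zero cell is
\begin{equation}\label{e:Phi}
\Phi(x,s) := \mu\{(u,\tau) : \tau < \langle x,u \rangle + s\} = 2\gamma \int_{\sS^{n-1}} (\langle x,u \rangle + s)_+\, \sigma(\dint u).
\end{equation}
This function is positively homogeneous of degree one, and $\Phi(x,s) \geq \Phi(x,0) = a|x|$ for $s \geq 0$. Put $W := \Phi(z,r)$, so that $a|z| \leq W$.

\begin{lemma}\label{l:thin}
For every $p \in (0,1)$ and every measurable $F \geq 0$,
\begin{equation}\label{e:thin}
p^{n+1}\, \E\big[F(z,r)\, e^{(1-p)W}\big] = \E\, F(z/p, r/p).
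\end{equation}
\end{lemma}

\begin{proof}
Retain each point of $\eta$ independently with probability $p$. The retained and the deleted points form independent Poisson processes $\eta'$ and $\eta''$ with intensity measures $p\mu$ and $(1-p)\mu$. Let $B(z',r')$ be the inball of the zero cell of $\eta'$. The process $\eta'$ is distributed as $\eta$ dilated by $1/p$, so $(z',r')$ is distributed as $(z/p,r/p)$. Let $A$ be the event that $(z',r') = (z,r)$.

By Lemma \ref{l:inball}, applied to $\eta$ and to $\eta'$, the event $A$ occurs exactly when the $n+1$ hyperplanes touching $B(z,r)$ are all retained. On the other hand, $Z_0$ is contained in the zero cell of $\eta'$. So $A$ occurs exactly when $B(z',r') \subset Z_0$, that is, when $\eta''$ has no point with $\tau < \langle z',u \rangle + r'$. Therefore
\[ \PP(A \mid \eta) = p^{n+1} \qquad \text{and} \qquad \PP(A \mid \eta') = e^{-(1-p)\Phi(z',r')}. \]
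Now take expectations in
\[ 1_A\, F(z,r)\, e^{(1-p)\Phi(z,r)} = 1_A\, F(z',r')\, e^{(1-p)\Phi(z',r')}, \]
conditioning on $\eta$ on the left and on $\eta'$ on the right.
\end{proof}

\subsection{Proof of Proposition \ref{p:tails}}
By Lemma \ref{l:center}, we may replace $|Y|$ by $|z|$. Apply \eqref{e:thin} with $F = 1$ and $p = 1/\theta$ if $\theta > 1$, and with $F = e^{-(1-p)\Phi}$ and $p = \theta$ if $0<\theta < 1$. In both cases we obtain
\[ \E\, e^{(1-1/\theta)W} = \theta^{n+1}. \]
(Thus $W$ has the gamma distribution with shape $n+1$ and rate one.) By Markov's inequality,
\begin{equation}\label{e:W}
\PP(W \geq \theta n) \leq \theta e^{n\psi(\theta)} \ \text{ if } \theta > 1, \qquad \PP(W \leq \theta n) \leq \theta e^{n\psi(\theta)} \ \text{ if } \theta < 1.
\end{equation}
Since $a|z| \leq W$, and $at = \theta_u n$ by \eqref{e:lambda}, the first inequality gives the upper tail.

For the lower tail, write $\theta = \theta_\ell < 1$, so that $\lambda\kappa_n t^n = (e\theta)^n$. Apply \eqref{e:thin} with $F(x,s) = 1_{\{|x| \leq t\}}$ and $p = 1/n$, and then use \eqref{e:small}:
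\[ \E\big[1_{\{|z| \leq t\}}\, e^{(1-1/n)W}\big] = n^{n+1}\, \PP(|z| \leq t/n) \leq n (e\theta)^n. \]
Distinguishing whether or not $W \leq \theta n$, and using \eqref{e:W}, we conclude that
\[ \PP(|z| \leq t) \leq \theta e^{n\psi(\theta)} + e^{-(n-1)\theta}\, n(e\theta)^n = (\theta + ne^{\theta})\, e^{n\psi(\theta)} \leq 4n\, e^{n\psi(\theta)}. \]
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{t:hyp}}
Take $\lambda = e^{n\rho_n}$ and $t = \sqrt{n}R$ in Proposition \ref{p:tails}. By \eqref{e:kappa},
\begin{equation}\label{e:limits}
\theta_u \to e^{\rho}R\sqrt{\frac{2}{\pi e}} = \frac{R}{R_u} \qquad \text{and} \qquad \theta_\ell \to e^{\rho}R\sqrt{\frac{2\pi}{e}} = \frac{R}{R_\ell}.
\end{equation}
Since $\psi$ is continuous, and negative away from $1$, this proves (i) and (ii).

For (iii), let $\theta = R/R_u < 1$. If $\theta < 1/\pi$, then (ii) applies, and
\[ \psi(R/R_\ell) = \psi(\theta) + \ln \pi - (\pi - 1)\theta < \psi(\theta) + \ln \pi. \]
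If $\theta \geq 1/\pi$, then $\psi(\theta) + \ln \pi \geq 1 - 1/\pi > 0$, and the bound is trivial. \qed

\appendix

\section{The Constant in the Lower Tail}

To prove Proposition \ref{p:sharp} we use two published results.

The first is the Miles--Calka description of the typical cell, centered at the center of its inball; see \cite{Calka}, or \cite[Section 4]{Schneider} with $k = d$. There are random unit vectors $U_0, \ldots, U_n$ and an exponential variable $\xi$ of rate $2\gamma$, with $(U_0, \ldots, U_n)$, $\xi$ and $\eta$ independent, such that $Z$ is distributed as
\[ \xi T \cap \{ y : \langle y,u \rangle \leq \tau \text{ for all } (u,\tau) \in \eta \text{ with } \tau \geq \xi \}, \]
where $T := \{y : \langle y,U_i \rangle \leq 1 \text{ for } i = 0, \ldots, n\}$. We will not need the law of the $U_i$, so the normalizing constant discussed above is irrelevant.

The second is \v{S}id\'ak's inequality \cite{Sidak}. If $G$ is a standard Gaussian vector in $\R^n$, $u_0, \ldots, u_n$ are unit vectors, and $s > 0$, then
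\[ \PP\big(|\langle G,u_i \rangle| \leq s \text{ for all } i\big) \geq q(s)^{n+1}, \qquad q(s) := \PP(|G_1| \leq s). \]

\begin{proof}[Proof of Proposition \ref{p:sharp}]
Fix $R > 0$ and $s \geq 2$, so that $q(s) > 0.95$. Put $\theta = R/R_u$, $t = \sqrt{n}R$ and $b = 2sR$. On the event $\{\xi \geq b\}$, the set describing $Z$ contains $bT \cap Z_0$. Also, $\PP(y \in Z_0) = e^{-a|y|}$ by \eqref{e:Phi}. By independence and Lemma \ref{l:center},
\begin{equation}\label{e:lower}
\PP(|Y_n| \leq t) = \lambda \int_{B(0,t)} \PP(y \in Z)\, \dint y \geq \lambda\, e^{-2\gamma b}\, e^{-at}\, \E V\big(bT \cap B(0,t)\big).
\end{equation}

Fix a realization of $T$; it is convex and contains the origin. If $G \in sT$ and $|G| \geq \sqrt{n}/2$, then $tG/|G| = \frac{\sqrt{n}}{2|G|} \cdot \frac{b}{s}G$ lies in $bT$. Since $G/|G|$ has law $\sigma$ and the density of $G$ is at most $(2\pi)^{-n/2}$,
\begin{align*}
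\frac{V(bT \cap B(0,t))}{\kappa_n t^n} \geq \sigma\{v : tv \in bT\} &\geq \PP(G \in sT) - \PP(|G| < \sqrt{n}/2) \\
&\geq q(s)^{n+1} - (2\pi)^{-n/2}\kappa_n(\sqrt{n}/2)^n.
\end{align*}
By \eqref{e:kappa}, the $n$th root of the subtracted term tends to $\sqrt{e}/2 < 0.83$. So for large $n$ the right side is at least $\frac12 q(s)^{n+1}$, whatever $T$ is.

By \eqref{e:kappa}, \eqref{e:lambda} and \eqref{e:limits},
\[ (\lambda\kappa_n t^n)^{1/n} \to \pi e\theta, \qquad \frac{at}{n} \to \theta, \qquad \frac{2\gamma b}{n} \to 2\sqrt{2\pi}\, s\theta. \]
As $\ln(\pi e\theta) - \theta = \psi(\theta) + \ln \pi$, inequality \eqref{e:lower} yields
\[ \liminf_{n \to \infty} \frac1n \ln \PP(|Y_n| \leq \sqrt{n}R) \geq \psi(\theta) + \ln \pi + \ln q(s) - 2\sqrt{2\pi}\, s\theta. \]
The last two terms can be made arbitrarily close to zero by taking first $s$ large and then $\theta$ small. This proves the first claim. For $s = 2$ and $\theta \leq 1/20$, their sum is at least $\ln 0.95 - \sqrt{2\pi}/5 > -0.56 > -\ln 2$. This proves the second.
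\end{proof}

\end{document}
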